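\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr T}
\newcommand{\E}{\mathcal E}
\newcommand{\Lin}{\mathcal L}

\begin{document}

\title[Oblique problems for augmented Hessian equations]
{Oblique boundary value problems for augmented Hessian equations:
second derivative estimates without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the global second derivative estimate of Jiang and Trudinger for augmented Hessian equations with a strictly regular matrix function and an oblique boundary condition. The proof examines one auxiliary function at its maximum point and needs no barrier. It also removes their restriction on the cone for quasilinear boundary conditions, and uses the convexity of the domain only at the boundary values of the solution and its gradient.
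\end{abstract}

\maketitle

\section{Introduction}\label{Section 1}

In this paper we give a simpler proof of the main result of Jiang and Trudinger \cite[Theorem 1.2]{JT1}, a global bound for the second derivatives of solutions of oblique boundary value problems for augmented Hessian equations. For the Monge-Amp\`ere equation with a Neumann condition, such a bound is due to Lions, Trudinger and Urbas \cite{LTU}. It was extended to $k$-Hessian equations by Ma and Qiu \cite{MQ}, but it fails for general oblique conditions \cite{Wang,Urbas1995}. In conformal geometry, Chen \cite{Chen} and Jin, Li and Li \cite{JLL} obtained estimates for umbilic boundaries. Jiang and Trudinger showed that general oblique conditions, and operators without any symmetry, can be treated when the augmenting matrix satisfies the strict regularity condition of Ma, Trudinger and Wang \cite{MTW}.

The proof in \cite{JT1} first reduces the estimate to the boundary. The double oblique derivative is then estimated by a barrier in a boundary strip, whose parameters depend on the unknown second derivative bounds. The double tangential derivatives require a maximisation over the boundary followed by another one over the domain. Both boundary steps are carried out separately for quasilinear and nonlinear boundary conditions, and the resulting inequalities are combined by absorption. The same division into separate estimates is used for the local theory in \cite{JT3} and, recently, for a uniformly elliptic class of equations in \cite{HJ}. Here we replace these steps by a computation at a single point.

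The problem under consideration is
\begin{align}
F[D^2u-A(\cdot,u,Du)]&=B(\cdot,u,Du) &&\text{in }\Omega,\label{eq}\\
G(\cdot,u,Du)&=0 &&\text{on }\partial\Omega,\label{bc}
\end{align}
where $\Omega\subset\mathbb R^n$ is a bounded domain with unit inner normal $\nu$. The symmetric matrix $A$ and the scalars $B$, $G$ are functions of $(x,z,p)$. The function $F=F(r)$ is of class $C^2$ in an open convex cone $\Gamma$ of symmetric matrices, which has vertex $0$ and contains all positive definite matrices. A solution is \emph{admissible} if $D^2u-A(\cdot,u,Du)\in\Gamma$ in $\Omega$. We put $\T=\operatorname{trace}F_r$ and keep the labels of \cite{JT1} for the structure conditions. In the last three, $[a,b]$ is an arbitrary compact subinterval of $(a_0,\infty)$.

\begin{itemize}
\item[\textbf{F1}:] The matrix $F_r=\{\partial F/\partial r_{ij}\}$ is positive definite in $\Gamma$.
\item[\textbf{F2}:] $F$ is concave.
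\item[\textbf{F3}:] $F$ has range $(a_0,\infty)$, where $a_0\ge-\infty$, and $\limsup_{r\to r_0}F(r)\le a_0$ for each $r_0\in\partial\Gamma$.
\item[\textbf{F4}:] $\lim_{t\to\infty}F(tr)=\infty$ for each $r\in\Gamma$.
\item[\textbf{F5}:] $\T$ has a positive lower bound on $\{a\le F\le b\}$.
\item[\textbf{F5}$^+$:] $\T\to\infty$ as $|r|\to\infty$, uniformly on $\{a\le F\le b\}$.
\item[\textbf{F6}:] $F_{r_{ij}}r_{ik}r_{jk}=o(|r|)\T$ as $|r|\to\infty$, uniformly on $\{a\le F\le b\}$.
\end{itemize}

Repeated indices are summed, and we write $A^k_{ij}=D_{p_k}A_{ij}$ and $A^{kl}_{ij}=D_{p_kp_l}A_{ij}$. The matrix $A$ is \emph{strictly regular} in $\bar\Omega$ if
\begin{equation}\label{regular}
A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l>0\quad\text{in }\bar\Omega\times\mathbb R\times\mathbb R^n
\end{equation}
for all nonzero orthogonal vectors $\xi,\eta$. The function $G$ is \emph{oblique and concave with respect to $u$} if, for a constant $\beta_0>0$,
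\begin{equation}\label{oblique}
G_p(\cdot,u,Du)\cdot\nu\ge\beta_0,\qquad G_{pp}(\cdot,u,Du)\le0\qquad\text{on }\partial\Omega.
\end{equation}
It is \emph{quasilinear} if it is affine in $p$.

The geometry of the domain enters through the $A$-curvature matrix
\[
K_A(x,z,p)=-\delta\nu+P\,(D_pA(x,z,p)\cdot\nu)\,P,\qquad x\in\partial\Omega,
\]
where $P=I-\nu\otimes\nu$ and $\delta=PD$. Our convexity hypothesis is that, for some constants $\sigma,\mu>0$,
\begin{equation}\label{convex}
K_A(\cdot,u,Du)+\mu\,\nu\otimes\nu-\sigma I\in\Gamma\quad\text{on }\partial\Omega.
\end{equation}
We can now state the estimate.

\begin{Theorem}\label{Th1.1}
Let $\Omega$ be a bounded $C^{3,1}$ domain and let $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ be an admissible solution of \eqref{eq}--\eqref{bc}. Suppose that $F$ satisfies F1--F5, that $A,B\in C^2(\bar\Omega\times\mathbb R\times\mathbb R^n)$ with $A$ strictly regular in $\bar\Omega$ and $B>a_0$, that $G\in C^{2,1}(\partial\Omega\times\mathbb R\times\mathbb R^n)$, and that \eqref{oblique} and \eqref{convex} hold. Suppose also that
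\begin{itemize}
\item[(i)] F5$^+$ holds or $B$ is independent of $p$, and
\item[(ii)] F6 holds or $G$ is quasilinear.
\end{itemize}
Then
\begin{equation}\label{estimate}
\sup_\Omega|D^2u|\le C,
\end{equation}
where $C$ depends only on $F,A,B,G,\Omega,\beta_0$, the convexity constants $\sigma,\mu$, and $|u|_{1;\Omega}=\sup_\Omega|u|+\sup_\Omega|Du|$.
\end{Theorem}

\begin{remark}\label{Remark1.1}
Theorem 1.2 of \cite{JT1} is the same assertion under two stronger hypotheses. First, if F6 fails, it requires $r\le(\operatorname{trace}r)I$ for all $r\in\Gamma$, a condition written there as $\Gamma\subset\mathcal P_{n-1}$. Second, it requires $\partial\Omega$ to be uniformly $(\Gamma,A,G)$-convex with respect to $u$. This means that, whenever $x\in\partial\Omega$ and $G(x,u(x),p)\ge0$,
\[
K_A(x,u(x),p)+\mu\,\nu\otimes\nu\in\Gamma\quad\text{for some }\mu=\mu(x,p)>0.
\]
The cone $\Gamma$ is open and is preserved by adding nonnegative matrices. By compactness, we may therefore take $\mu$ constant and subtract a fixed matrix $\sigma I$, for all such $(x,p)$ with $|p|\le|u|_{1;\Omega}$. The choice $p=Du(x)$ gives \eqref{convex}. The bound in \cite{JT1} depends on these same two constants, which are left implicit in the statement there and are fixed in the proof of its Lemma 2.2. For the Neumann condition, the sufficiency of \eqref{convex} is noted in \cite[Remark 1.2]{JT1}.
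\end{remark}

\begin{remark}\label{Remark1.2}
Several of our ingredients are known. The interior inequality \eqref{twice} is that of \cite{MTW} and \cite[Section 2.1]{JT1}. Maximising over all directions, with a correction that cancels the mixed derivatives on the boundary, is the device of \cite{LTU}. The splitting of a vector into tangential and oblique parts is used in \cite{Urbas1998,JT1}. The closest precedent for our boundary argument is \cite[Theorem 3]{Chen}. For conformal equations with umbilic boundary, Chen differentiates the equation on the boundary and uses an exponential weight to move the maximum of an expression in $\Delta u$ into the interior. What we add is to measure the Hessian against a quadratic form which is adapted to the boundary condition and is small in tangential directions. At a maximum in the oblique direction, this supplies the tangential bound for which \cite{JT1} needs a separate estimate. It also determines the gradient of the double oblique derivative well enough to dispense with umbilicity and with any symmetry of $F$.
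\end{remark}

The rest of the paper is arranged as follows. Section \ref{Section 2} begins with some consequences of the structure conditions. We define the auxiliary function in Section \ref{subsection2.1} and treat an interior maximum in Section \ref{subsection2.2}. In Section \ref{subsection2.3} we treat a boundary maximum and complete the proof, and Section \ref{subsection2.4} comments on the hypotheses. No result from the papers cited above is assumed.

\section{Second derivative estimates}\label{Section 2}

We assume the hypotheses of Theorem \ref{Th1.1} throughout. The positive constants $c,C,C_0,C_1,\dots$, and those implied by $O(\cdot)$, depend only on the \emph{data}, that is, on the quantities listed after \eqref{estimate}. Functions of $(x,z,p)$ are evaluated at $J=(x,u,Du)$, and differential operators in $x$ act on the composite function. Vectors in subscripts are not differentiated, so that $Du_\xi=(D^2u)\xi$ and $u_{\xi\xi\eta}=u_{ijk}\xi_i\xi_j\eta_k$. We set
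\begin{gather*}
w=D^2u-A,\qquad F^{ij}=F_{r_{ij}}(w),\qquad \T=F^{ii},\qquad \E=F^{ij}u_{ik}u_{jk},\\
\Lin=F^{ij}(D_{ij}-A^k_{ij}D_k)-B_{p_k}D_k.
\end{gather*}

The values of $F(w)=B$ lie in a compact subinterval of $(a_0,\infty)$ determined by the data. Hence $w\in\Gamma$ on all of $\bar\Omega$ by F3, and $\T\ge c$ by F5. Let $\theta=0$ if $G$ is quasilinear and $\theta=1$ otherwise. Since $\E\le2F^{ij}w_{ik}w_{jk}+C\T$, hypotheses (i) and (ii) give
\begin{equation}\label{small}
|B_p|+|B_{pp}|=o(1)\T,\qquad\theta\E=o(|D^2u|)\T\qquad\text{as }|D^2u|\to\infty,
\end{equation}
at rates depending only on the data. We use (i) and (ii) only in this form.

By concavity, $F(tr)\le F(r_0)+F_r(r_0)\cdot(tr-r_0)$ for $r,r_0\in\Gamma$ and $t>0$. Letting $t\to\infty$ and using F4, we find
\begin{equation}\label{dual}
F_r(r_0)\cdot r\ge0\quad\text{for all }r,r_0\in\Gamma.
\end{equation}
In particular $F^{ij}w_{ij}\ge0$, while the choice $r_0=w$, $tr=I$ gives $F^{ij}w_{ij}\le\T+B-F(I)\le C\T$. Also $F_r(I)\cdot w\ge0$ with $F_r(I)$ positive definite, so that $|w|\le C\lambda_{\max}(w)$. Therefore
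\begin{equation}\label{basic}
|F^{ij}u_{ij}|\le C\T,\qquad|D^2u|\le C\bigl(1+\lambda_{\max}(D^2u)^+\bigr).
\end{equation}

One differentiation of \eqref{eq} gives
\begin{equation}\label{once}
\Lin u_k=F^{ij}(A_{ij,x_k}+A_{ij,z}u_k)+B_{x_k}+B_zu_k=O(\T),
\end{equation}
and this holds on $\bar\Omega$ by continuity. With \eqref{basic}, it shows that $|\Lin J|\le C\T$. We also have $F^{ij}D_iJ\cdot D_jJ\le C\T+\E$. The chain rule then yields, for any function $f(x,z,p)$ whose $C^2$ norm is bounded by the data,
\begin{equation}\label{chain}
|\Lin f|+F^{ij}D_ifD_jf\le C(\T+\E),
\end{equation}
where $\E$ may be omitted if $f$ is independent of $p$.

For unit vectors $\xi,\eta$ and $|z|+|p|\le|u|_{1;\Omega}$, the left side of \eqref{regular} is bounded, and by compactness it has a positive lower bound when $|\xi\cdot\eta|$ is small. Thus
\[
A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge c|\xi|^2|\eta|^2-C(\xi\cdot\eta)^2\quad\text{for all }\xi,\eta\in\mathbb R^n.
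\]
We differentiate \eqref{eq} twice in a constant unit direction $\xi$, use F2, and apply this inequality to the eigenvectors of $\{F^{ij}\}$ with $\eta=Du_\xi$. The result is that, in $\Omega$,
\begin{equation}\label{twice}
\begin{aligned}
\Lin u_{\xi\xi}&\ge(F^{ij}A^{kl}_{ij}+B_{p_kp_l})u_{k\xi}u_{l\xi}-C(1+|D^2u|)\T\\
&\ge(c\T-|B_{pp}|)|Du_\xi|^2-C\E-C(1+|D^2u|)\T.
\end{aligned}
\end{equation}

\subsection{The auxiliary function}\label{subsection2.1}

Fix a nonnegative function $d\in C^3(\bar\Omega)$ which equals the distance to $\partial\Omega$ near $\partial\Omega$, and put $\nu=Dd$ in $\bar\Omega$. Extend $G$ to be constant along normals near $\partial\Omega$, and multiply it by a cut-off function of $x$ equal to $1$ near $\partial\Omega$. Choose a smooth positive function $\zeta$ on $\mathbb R$ with $\zeta(t)=t$ for $t\ge\beta_0$, and define
\[
\beta=\frac{G_p}{\zeta(G_p\cdot\nu)},\qquad Z=\frac{G_x+G_z\,p}{\zeta(G_p\cdot\nu)}.
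\]
These are $C^{1,1}$ functions of $(x,z,p)$, and $\beta$ is independent of $p$ if $\theta=0$. By \eqref{oblique}, $\beta\cdot\nu=1$ on $\partial\Omega$.

The function $g=G(\cdot,u,Du)\in C^2(\bar\Omega)$ vanishes on $\partial\Omega$. Hence $Dg=g_\nu\nu$ there, and $g_{\tau\tau}=g_\nu d_{\tau\tau}$ for every tangent vector $\tau$. We divide these identities by $G_p\cdot\nu$ and set $m=g_\nu/(G_p\cdot\nu)$, to obtain on $\partial\Omega$
\begin{gather}
Du_\beta=m\nu-Z,\label{bc1}\\
u_{\tau\tau\beta}=m\,d_{\tau\tau}-\frac{G_{p_kp_l}}{G_p\cdot\nu}\,u_{k\tau}u_{l\tau}+O\bigl(|\tau|^2+|\tau||Du_\tau|\bigr).\label{bc2}
\end{gather}

Let $\epsilon\in(0,1]$ and $\kappa,N\ge1$ be parameters, to be fixed at the end. The constants $c,C,C_i$ do not depend on them. For $\xi\in\mathbb R^n$ put
\[
b=\xi\cdot\nu,\qquad\tau=\xi-b\beta,\qquad Q=b^2+\epsilon^2|\tau|^2,\qquad R=2b\,Z\cdot\tau.
\]
Since $\xi=\tau+b\beta$, we have $c\epsilon^2|\xi|^2\le Q\le C|\xi|^2$ and $|R|\le C|\xi|^2$ in $\bar\Omega$. Our auxiliary function is
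\begin{equation}\label{Phi}
\Phi(x,\xi)=\frac1{1+e^{-Nd}}\left(\frac{u_{\xi\xi}+R}{Q}+\kappa|Du|^2\right),\qquad x\in\bar\Omega,\quad\xi\ne0.
\end{equation}
It is continuous, and homogeneous of degree zero in $\xi$, so it attains its maximum $M$ at some $(x_0,\xi_0)$. On $\partial\Omega$ the vector $\tau$ is tangential, and \eqref{bc1} gives
\[
\frac{u_{\xi\xi}+R}{Q}=\frac{u_{\tau\tau}+b^2u_{\beta\beta}}{\epsilon^2|\tau|^2+b^2}.
\]
Thus, if $x\in\partial\Omega$ and $b\tau\neq0$, then $\Phi(x,\xi)$ is a convex combination of $\Phi(x,\tau)$ and $\Phi(x,\beta)$. We may therefore assume that one of the following holds:
\begin{itemize}
\item[(a)] $x_0\in\Omega$ and $|\xi_0|=1$;
\item[(b)] $x_0\in\partial\Omega$ and $\xi_0$ is a unit tangent vector;
\item[(c)] $x_0\in\partial\Omega$ and $\xi_0$ is the value of $\beta$ at $x_0$.
\end{itemize}

From $\Phi\le M$ we get $u_{\xi\xi}\le2M^+Q+C|\xi|^2$ for all $x$ and $\xi$. By \eqref{basic},
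\begin{equation}\label{reduction}
\sup_\Omega|D^2u|\le C(1+M^+),
\end{equation}
so it suffices to bound $M$. From now on we suppose that $\epsilon^2M\ge C_0\kappa$ for a large constant $C_0$, since otherwise $M$ is already bounded. The same upper bound for $u_{\xi\xi}$ then gives, in $\bar\Omega$,
\begin{equation}\label{upper}
D^2u\le S:=CM(\epsilon^2I+\nu\otimes\nu),\qquad|D^2u|\le CM.
\end{equation}

We now fix $\xi=\xi_0$, as a constant vector, and define
\begin{equation}\label{v}
v=u_{\xi\xi}+R-hQ,\qquad h=M(1+e^{-Nd})-\kappa|Du|^2.
\end{equation}
Then $v\le0$ in $\bar\Omega$, $v(x_0)=0$ and $M/2\le h\le2M$. It follows, using \eqref{small} and \eqref{upper}, that
\begin{equation}\label{atmax}
u_{\xi\xi}\ge c\epsilon^2M,\qquad|B_p|+|B_{pp}|=o(1)\T,\qquad\theta\E=o(M)\T\qquad\text{at }x_0.
\end{equation}
Here and below $o(\cdot)$ refers to $M\to\infty$, at a rate depending only on the data and on $\epsilon,\kappa,N$. We write $C'$ for constants depending on these same quantities.

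\subsection{Interior estimate}\label{subsection2.2}

An interior maximum is controlled by the strict regularity of $A$.

\begin{Lemma}\label{Lemma2.1}
There is a constant $C_1$ such that $M\le C'$ in case {\rm(a)}, provided $\kappa\ge C_1\epsilon^{-2}$.
\end{Lemma}

\begin{proof}
As functions of $X=(x,z,p)$, $Q$ and $R$ are only $C^{1,1}$. We replace them by their first order Taylor polynomials at $J(x_0)$, adding $C|X-J(x_0)|^2$ for $Q$ and subtracting it for $R$. If $\theta=0$, we omit the variable $p$ in the case of $Q$. Since $h>0$, the modified function $v$ still has a local maximum at $x_0$, and it is of class $C^2$.

We compute at $x_0$. By \eqref{chain} and \eqref{atmax},
\[
\Lin R\ge-C(\T+\E),\qquad|\Lin Q|+F^{ij}D_iQD_jQ\le C(\T+\theta\E)=o(M)\T.
\]
By \eqref{once}, $\Lin|Du|^2\ge2\E-C\T$, so that $\Lin h\le-2\kappa\E+C'M\T$. Since also $h+|Dh|\le C'M$, the Cauchy--Schwarz inequality gives
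\[
\Lin(hQ)=Q\Lin h+h\Lin Q+2F^{ij}D_ihD_jQ\le-2\kappa Q\E+o(M^2)\T.
\]
Combining these inequalities with \eqref{twice} and \eqref{atmax}, we obtain
\[
0\ge\Lin v\ge\bigl(c\epsilon^4-o(1)\bigr)M^2\T+(2\kappa Q-C)\E.
\]
As $Q\ge c\epsilon^2$, the last term is nonnegative if $C_1$ is large enough. Hence $M\le C'$.
\end{proof}

\subsection{Boundary estimates}\label{subsection2.3}

In cases (b) and (c) we need only the first order condition at the maximum, namely that $Dv(x_0)$ is a nonpositive multiple of $\nu$. In both cases $b\tau=0$ at $x_0$. Hence $Q_{p_k}=-2\epsilon^2b\,\tau\cdot\beta_{p_k}=0$, and so $|DQ|\le C$ there. Moreover $|DR|\le CM$ and $Dh=-NM\nu+O(\kappa M)$. Differentiating \eqref{v}, we conclude that
\begin{equation}\label{gradient}
Du_{\xi\xi}=-s\nu+O(\kappa M)\quad\text{at }x_0,\qquad\text{where }s\ge NMQ.
\end{equation}
We compare this with the boundary condition in case (b), and with the differentiated equation in case (c). All computations are made at $x_0$.

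\begin{Lemma}\label{Lemma2.2}
There is a constant $C_2$ such that case {\rm(b)} does not occur, provided $N\ge C_2\kappa\epsilon^{-2}$.
\end{Lemma}

\begin{proof}
Here $Q=\epsilon^2$, and $|m|\le CM$ by \eqref{bc1}. From \eqref{bc2}, the inequality $G_{pp}\le0$ and \eqref{gradient}, we get
\[
-CM\le u_{\xi\xi\beta}\le(-\epsilon^2N+C\kappa)M.
\]
This is impossible if $C_2$ is large enough.
\end{proof}

\begin{Lemma}\label{Lemma2.3}
There is a constant $C_3$ such that $M\le C'$ in case {\rm(c)}, provided $\epsilon\le1/C_3$ and $N\ge C_3\kappa^2$.
\end{Lemma}

\begin{proof}
Here $Q=1$ and $R=0$. Thus $u_{\beta\beta}=2M-\kappa|Du|^2$, and $M\le m\le3M$ by \eqref{bc1}.

Let $e$ be an arbitrary vector, and now write $e=\tau+b\beta$, with $b=e\cdot\nu$ and $\tau$ tangential. By \eqref{gradient},
\begin{equation}\label{e1}
u_{ee\beta}-u_{\tau\tau\beta}=b\,(2\tau+b\beta)\cdot Du_{\beta\beta}\le-NMb^2+C\kappa M|b||e|.
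\end{equation}
By \eqref{bc1}, $mb=u_{e\beta}+Z\cdot e$ and $Du_\tau=Du_e-mb\nu+bZ$. Hence $|Du_\tau|\le C(|Du_e|+|e|)$, and \eqref{bc2} gives
\begin{equation}\label{e2}
u_{\tau\tau\beta}-m\,d_{\tau\tau}\le C\bigl(|e|^2+|e||Du_e|+\theta|Du_e|^2\bigr).
\end{equation}
The vectors $e$, $\tau$ and $Pe$ differ by $O(|b|)$, and $\delta\nu=D^2d$ on $\partial\Omega$. So \eqref{bc1} and the definition of $K_A$ give
\begin{equation}\label{e3}
m\,d_{\tau\tau}-A^k_{ij}e_ie_ju_{k\beta}\le-m\,(K_A)_{ij}e_ie_j+CM|b||e|+C|e|^2.
\end{equation}
We add \eqref{e1}--\eqref{e3} and sum over the columns $e$ of $\{F^{ij}\}^{1/2}$, for which $\sum e_ie_j=F^{ij}$. With $F^{\nu\nu}=F^{ij}\nu_i\nu_j$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{sum}
\begin{aligned}
F^{ij}(u_{ij\beta}-A^k_{ij}u_{k\beta})\le{}&-mF^{ij}(K_A)_{ij}-NMF^{\nu\nu}+C\kappa M\sqrt{\T F^{\nu\nu}}\\
&+C\sqrt{\T\E}+C(\T+\theta\E).
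\end{aligned}
\end{equation}
The left side equals $\beta_k\Lin u_k+B_{p_k}u_{k\beta}$. By \eqref{once} and \eqref{atmax}, both this and the last term of \eqref{sum} are $o(M)\T$. By \eqref{convex} and \eqref{dual},
\[
mF^{ij}(K_A)_{ij}\ge m(\sigma\T-\mu F^{\nu\nu})\ge M(\sigma\T-3\mu F^{\nu\nu}).
\]

It remains to estimate $\E$. By \eqref{upper}, the matrices $S$ and $W=S-D^2u$ both lie between $0$ and $CMI$. Hence
\[
(D^2u)^2\le2S^2+2W^2\le CM(S+W)=CM(2S-D^2u).
\]
Contracting with $F^{ij}$, and using \eqref{basic} and $\epsilon^2M\ge1$, we obtain
\begin{equation}\label{Ebound}
\E\le CM^2(\epsilon^2\T+F^{\nu\nu}),\qquad\text{so that}\qquad
\sqrt{\T\E}\le CM\bigl(\epsilon\T+\sqrt{\T F^{\nu\nu}}\bigr).
\end{equation}
After division by $M$, inequality \eqref{sum} therefore becomes
\[
\bigl(\sigma-C\epsilon-o(1)\bigr)\T+(N-3\mu)F^{\nu\nu}\le C\kappa\sqrt{\T F^{\nu\nu}}\le\frac\sigma4\T+\frac{C^2\kappa^2}\sigma F^{\nu\nu}.
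\]
If $C_3$ is large enough, then $C\epsilon\le\sigma/4$ and $N\ge3\mu+C^2\kappa^2/\sigma$. We are left with $\sigma/2\le o(1)$, and hence $M\le C'$.
\end{proof}

The theorem follows by choosing the three parameters in turn.

\begin{proof}[Proof of Theorem \ref{Th1.1}]
We may assume that $C_1,C_2,C_3\ge1$. Take
\[
\epsilon=1/C_3,\qquad\kappa=C_1\epsilon^{-2},\qquad N=\max\{C_2\kappa\epsilon^{-2},\,C_3\kappa^2\}.
\]
These values depend only on the data, and hence so does $C'$. Either $M<C_0\kappa\epsilon^{-2}$, or Lemmas \ref{Lemma2.1}--\ref{Lemma2.3} apply and give $M\le C'$. In both cases \eqref{estimate} follows from \eqref{reduction}.
\end{proof}

\subsection{Final remarks}\label{subsection2.4}

Each of the three positions of the maximum corresponds to one hypothesis. The strict regularity of $A$ is used only in Lemma \ref{Lemma2.1}, the concavity of $G$ only in Lemma \ref{Lemma2.2}, and the convexity of the domain only in Lemma \ref{Lemma2.3}.

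In \cite{JT1}, the restriction $\Gamma\subset\mathcal P_{n-1}$ turns an upper bound for the tangential second derivatives into a two-sided bound. It is not needed here because the upper bound in \eqref{upper} is enough for \eqref{Ebound}. For example, $F(r)=(r_{11}r_{22}\cdots r_{nn})^{1/n}$ satisfies F1--F5 in the cone of symmetric matrices with positive diagonal entries. For $n\ge2$ this cone is not contained in $\mathcal P_{n-1}$ and F6 fails, as one sees by letting $r_{12}\to\infty$ with the diagonal fixed. Theorem \ref{Th1.1} covers this operator when $G$ is quasilinear and $B$ is independent of $p$.

\end{document}
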